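\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\less}{\lambda_{\mathrm{ess}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Existence of the spectral gap without a pointwise radial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $L=\Delta+\nabla V$ on a complete noncompact Riemannian manifold, with invariant probability measure $\mu$, and write $\rho$ for the distance from a point. F.-Y. Wang proved that $L$ has a spectral gap if $L\rho\le\gamma(\rho)$ near infinity, where $\gamma$ is the drift of a one-dimensional operator with a gap. We show that it suffices for the excess $(L\rho-\gamma(\rho))^+$ to be integrable against an explicit weight. This holds on every such manifold. The weight is computed from a radial lower bound of $\Ric-\Hess V$, and is sharp for bounds of power type. We also give a necessary and sufficient condition for the gap when the set on which the radial inequality fails has subexponential growth and the curvature is bounded below near it. As applications, we settle the critical case of the Gaussian integrability criterion, and prove that the gap exists if $\Ric\ge-(d-1)\kappa^2$, $\Hess V$ is bounded above and $\liminf|\nabla V|>(d-1)\kappa$.
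\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected, complete, noncompact Riemannian manifold of dimension $d$ without boundary, and $V\in C^2(M)$ satisfies $Z:=\int_Me^V\,dx<\infty$. The operator $L=\Delta+\nabla V$ is symmetric with respect to $d\mu=Z^{-1}e^V\,dx$. It has a spectral gap if $\lambda_1>0$, where $\lambda_1$ is the best constant in
\[
\lambda_1\big(\mu(f^2)-\mu(f)^2\big)\le\mu(|\nabla f|^2).
\]
Fix $o\in M$ and let $\rho=\dist(o,\cdot)$. We write $B(x,r)$ for open balls and $B_r=B(o,r)$. With $f$ ranging over compactly supported Lipschitz functions, put
\[
\lambda^c(r)=\inf\{\mu(|\nabla f|^2):\ \mu(f^2)=1,\ f=0\text{ on }B_r\},\qquad
\less=\lim_{r\to\infty}\lambda^c(r).\tag{1.1}
\]
The number $\less$ is the bottom of the essential spectrum of $-L$ (see \cite{DL}), and $\lambda_1>0$ if and only if $\less>0$ (see \cite[Theorem 1.1]{W99}).

Let $\gamma$ be a locally bounded Borel function on $(0,\infty)$ and $C(r)=\int_1^r\gamma$. Define
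\[
\Lambda(r)=\sup_f\,\inf_{t>r}f(t)\bigg\{\int_r^te^{-C(s)}\,ds\int_s^\infty e^{C(u)}f(u)\,du\bigg\}^{-1},\qquad
\Lambda=\lim_{r\to\infty}\Lambda(r),\tag{1.2}
\]
where $f$ ranges over positive continuous functions on $[r,\infty)$. The limit exists because $\Lambda(r)$ is nondecreasing. If $\gamma\equiv-\alpha<0$, the choice $f(t)=e^{\alpha t/2}$ gives $\Lambda(r)\ge\alpha^2/4$. The main result of Wang \cite[Theorem 1.2]{W99} is the comparison
\[
L\rho\le\gamma(\rho)\ \text{ outside }B_r\cup\cut(o)\quad\Longrightarrow\quad\lambda^c(r)\ge\Lambda(r).\tag{1.3}
\]
In particular, $\limsup_{\rho\to\infty}L\rho<0$ implies $\lambda_1>0$.

Chen \cite{C} showed that the positivity of $\Lambda(r)$ is equivalent to Muckenhoupt's condition $\sup_{t>r}\int_r^te^{-C}\int_t^\infty e^C<\infty$. Radial functions were later replaced by general Lyapunov functions \cite{BBCG}, whose existence is also necessary for the gap \cite{CGZ}. One still has to find such a function, and the usual explicit choices lead to pointwise conditions. These are the radial condition above and the condition $\liminf(\theta|\nabla V|^2+\Delta V)>0$ for some $\theta\in(0,1)$.

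A second group of results uses integrability. Write $\Ric_V=\Ric-\Hess V$. If $\Ric_V\ge-K$ and $\mu(e^{\delta\rho^2})<\infty$ for some $\delta>K/2$, then the logarithmic Sobolev inequality holds \cite{W01}, and hence so does the gap. For $\delta<K/2$ the logarithmic Sobolev inequality can fail \cite{CW}. Barthe and Kolesnikov \cite{BK} and Milman \cite{Mi} obtained isoperimetric versions, and \cite{BK} also treats more general defects of convexity on $\R^d$.

Our first result joins these two kinds of criteria. Let $k\ge0$ be a monotone continuous function on $[0,\infty)$ with $\Ric_V\ge-k(\rho)$. Such a function always exists. Set
\[
W=(L\rho-\gamma(\rho))^+,\qquad \Phi_a(r)=\int_0^r(s-a)^+k(s)\,ds,\quad a\ge0,\tag{1.4}
\]
with $W=0$ on $\{o\}\cup\cut(o)$. We call $k$ \emph{regular} if
\[
rk(r)=O\Big(\int_0^rk(s)\,ds\Big),\qquad r\to\infty.\tag{1.5}
\]
Every nonincreasing $k$ is regular, and so is $c(1+r)^p$ for every real $p$.

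\begin{theorem}
Let $h>0$. Suppose that for every $\ell\ge0$ there is $a\ge0$ such that
\[
\mu\big(W\exp[h\rho+\Phi_a(\rho+\ell)]\big)<\infty.\tag{1.6}
\]
Then
\[
\less\ge\min\{\Lambda,\ h^2/4\}.
\]
In particular, $\lambda_1>0$ if $\Lambda>0$. When $k$ is regular, it suffices to assume $(1.6)$ for $\ell=0$.
\end{theorem}

Under the hypothesis of (1.3), $W$ has bounded support, so every $h$ is allowed and we recover $\less\ge\Lambda$. At the other extreme, Theorem 1.1 applies with no information on $L\rho$. It then gives a converse to the Brooks-type bound (cf. \cite{B84} and \cite[(1.7)]{W99})
\[
2\sqrt{\less}\le\varepsilon_0:=\sup\{\varepsilon\ge0:\ \mu(e^{\varepsilon\rho})<\infty\}.\tag{1.7}
\]

\begin{corollary}
$(1)$ Let $k$ be regular and $h>0$. If $\mu(\exp[h\rho+\Phi_a(\rho)])<\infty$ for some $a\ge0$, then $\less\ge h^2/4$.

$(2)$ If $\liminf_{\rho\to\infty}\rho\,\Ric_V\ge-c$ with $c\ge0$, then
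$(\varepsilon_0-c)^+\le2\sqrt{\less}\le\varepsilon_0$.

$(3)$ If $\Ric_V\ge-K$ with $K>0$, and $\mu(\exp[K\rho^2/2-b\rho])<\infty$ for some $b\in\R$, then the essential spectrum is empty. In particular, $\lambda_1>0$.
\end{corollary}

Part (3) includes the critical exponent $\delta=K/2$. We show in Section 3 that the logarithmic Sobolev inequality can fail at this exponent. The next theorem shows that the weight and the constant in these results cannot be improved.

\begin{theorem}
Let $k$ be regular with $\int_0^\infty k=\infty$, and let $h\ge0$. Suppose that $\psi\in C[0,\infty)$ satisfies
\[
\limsup_{r\to\infty}\frac{\psi(r)-\Phi_a(r)}r\le h\qquad\text{for every }a\ge0.\tag{1.8}
\]
Then for every $d\ge1$ there is a radial nonincreasing $V\in C^2(\R^d)$ with $Z<\infty$ and
\[
\Ric_V\ge-k(\rho),\qquad \mu(e^{\psi(\rho)})<\infty,\qquad\less\le h^2/4.
\]
Moreover, $\mu((L\rho+\alpha)^+e^{\psi(\rho)})<\infty$ for every $\alpha>0$.
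\end{theorem}

If $k\to0$, one can take $\psi(r)=hr+\Phi_0(r)$, so the value $h^2/4$ is attained. The case $k(r)=c/(1+r)$ shows that the lower bound in Corollary 1.2(2) is sharp. For every $k$ in Theorem 1.3 and every $\omega(r)\to\infty$, the weight with exponent $\Phi_0(r)-\omega(r)\int_0^rk+o(r)$ does not force a gap. Thus the constant $b$ in Corollary 1.2(3) cannot be replaced by any function tending to infinity.

We next allow the radial inequality to fail on a large set, and ask exactly what must happen there. Let $E=\{W>0\}$, and let $U$ be any Borel set containing $\{x:\dist(x,E)<1\}$. Let $N_U(\ell)$ be the supremum of the cardinalities of the $1$-separated subsets of $U$ that lie in a ball of radius $\ell$. With $\inf\emptyset=\infty$, define
\begin{align*}
\eta(U)&=\limsup_{\ell\to\infty}\frac1\ell\log^+N_U(\ell),\\
\beta(U)&=\limsup_{\ell\to\infty}\frac1\ell\,\lim_{r\to\infty}\ \inf_{x\in U\setminus B_r}\log\frac{\mu(B(x,\ell))}{\mu(B(x,1))}.
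\end{align*}
We use the following assumption, which concerns only neighbourhoods of $U$.

\begin{itemize}
\item[(H)] For every $\ell\ge1$ there is $K\ge0$ such that, on each ball $B(x,2\ell)$ with $x\in U$, some $C^2$ function $V_1$ satisfies $|V-V_1|\le K$ and $\Ric_{V_1}\ge-K$.
\end{itemize}

It holds if $U$ is bounded, if $\Ric_V$ is bounded below, or if $\Ric$ is bounded below and $|\nabla V|$ is bounded.

\begin{theorem}
$(1)$ One always has $2\sqrt{\less}\le\beta(U)$.

$(2)$ Assume $\Lambda>0$ and {\rm(H)}. Then $\beta(U)>\eta(U)$ implies $\lambda_1>0$. Consequently, if $\eta(U)=0$, then
\[
\lambda_1>0\quad\Longleftrightarrow\quad\beta(U)>0.
\]
\end{theorem}

The proof gives an explicit inequality, (2.9) below, which is exactly (1.3) when $U\subset B_r$. One can also always take $U=M$ and $\gamma\equiv-1$, and then no radial condition is left. Part (1) is a local form of Brooks' estimate \cite{B81}. Unlike the nonexistence criterion in \cite[Corollary 1.4]{W99}, it needs no pole.

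It was suggested in \cite{W99} that the gap depends on the first derivative of $V$ rather than the second. For semiconcave $V$ this can be made into an equivalence, provided all directions are allowed. Define the large-scale slope
\[
s(U)=\limsup_{\ell\to\infty}\frac1\ell\,\lim_{r\to\infty}\ \inf_{x\in U\setminus B_r}\Big(\sup_{B(x,\ell)}V-V(x)\Big).
\]

\begin{theorem}
Suppose that $\Hess V$ is bounded above and $\liminf_{\rho\to\infty}\Ric\ge-(d-1)\kappa^2$, where $\kappa\ge0$. Let $\Lambda>0$. Then
\[
2\sqrt{\less}\le s(U)+(d-1)\kappa,
\]
and $s(U)>(d-1)\kappa$ implies $\lambda_1>0$. In particular, for $\kappa=0$ the gap exists if and only if $s(U)>0$.
\end{theorem}

\begin{corollary}
Under the assumptions of Theorem $1.5$ on $\Ric$ and $\Hess V$, the gap exists if $\liminf_{\rho\to\infty}|\nabla V|>(d-1)\kappa$.
\end{corollary}

For comparison, (1.3) and the Laplacian comparison theorem require $-\langle\nabla V,\nabla\rho\rangle$ in place of $|\nabla V|$, although they need no bound on $\Hess V$. In contrast with the gradient criterion of \cite{BBCG}, Corollary 1.6 needs no lower bound on $\Delta V$.

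\begin{remark}
The equivalence in Theorem 1.4 is false on general weighted manifolds. It can fail when $\eta(U)$ is positive, however small, and when the curvature bound diverges, however slowly (Examples 3.3 and 3.4). For irregular $k$, such as $k(r)=e^r$, Theorem 1.1 applies, but we do not claim that the shift by $\ell$ in (1.6) is optimal. The domains with boundary allowed in \cite{W99} are not treated here.
\end{remark}

Section 2 proves the criteria. Section 3 proves Theorem 1.3 and gives the examples.

\section{Proofs}

We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $G(r)=\int_0^rk$. For Lipschitz $u$, the symbol $|\nabla u|$ denotes the pointwise Lipschitz constant. In polar coordinates at $o$ we have $d\mu=m(r,\xi)\,dr\,d\xi$ for $0<r<\tau(\xi)$, where $\tau(\xi)$ is the cut distance, and $\partial_r\log m=L\rho$. Bochner's formula gives $\partial_rL\rho\le-\Ric_V(\nabla\rho,\nabla\rho)\le k(\rho)$. Integrating from a small sphere, we find $c_1\ge0$ such that
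\[
L\rho\le c_1+G(\rho)\qquad\text{outside }B_1\cup\cut(o).\tag{2.1}
\]
Also, $L\rho\le(d-1)/\rho+O(1)$ on bounded sets, so $W$ is locally integrable.

The definition of $\Phi_a$ gives
\[
\Phi_a(r)-\Phi_{a+b}(r)\ge b\,\big(G(r)-G(a+b)\big),\qquad a,b,r\ge0.\tag{2.2}
\]
If $k$ is regular, then for all $a,\ell\ge0$ there are $a',c\ge0$ such that
\[
\Phi_{a'}(r+\ell)\le\Phi_a(r)+c,\qquad r\ge0.\tag{2.3}
\]
Indeed, suppose that $rk(r)\le c_2G(r)$ for large $r$. Then $G(r+\ell)\le2G(r)$ for large $r$, and hence
\[
\Phi_{a'}(r+\ell)-\Phi_{a'}(r)\le\int_r^{r+\ell}sk(s)\,ds\le2c_2\ell\,G(r).
\]
Now apply (2.2) with $a'=a+2c_2\ell$.

The first lemma is the comparison behind (1.3), written on a single geodesic.

\begin{lemma}
Let $0<r<b\le\infty$. Let $m>0$ be locally Lipschitz on $[r,b)$, and let $u$ be Lipschitz with $u(r)=0$. If $(\log m)'\le\gamma$ almost everywhere on $\{u\ne0\}$, then
\[
\int_r^b(u')^2m\ge\Lambda(r)\int_r^bu^2m.
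\]
\end{lemma}

\begin{proof}
Let $0<\lambda<\Lambda(r)$. Choose $f$ such that the double integral $F(t)$ in (1.2) satisfies $f\ge\lambda F$. Then $F'>0$ and $F''+\gamma F'=-f\le-\lambda F$ almost everywhere. So $\varphi=F'/F$ is positive and $\varphi'+\varphi^2+\gamma\varphi\le-\lambda$. It follows that
\[
(\varphi u^2m)'\le\big(-\lambda u^2-\varphi^2u^2+2\varphi uu'\big)m\le\big((u')^2-\lambda u^2\big)m.
\]
The function $\varphi u^2m$ is nonnegative, and it tends to $0$ at $r$ because $\varphi(t)=O((t-r)^{-1})$. Integrate and let $\lambda\uparrow\Lambda(r)$.
\end{proof}

Where the radial inequality fails, we use the geodesics of an optimal transport in place of those from $o$. The following fact is due to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite[Sections 4--6]{CMS1}, \cite{CMS2}.

\begin{lemma}
Let $\nu_0,\nu_1$ be absolutely continuous probability measures with compact support. There is a random minimal geodesic $(\sigma_t)_{0\le t\le1}$ of constant speed such that $(\sigma_0,\sigma_1)$ is an optimal coupling of $\nu_0,\nu_1$ for the cost $\dist^2$, and each $\sigma_t$ has an absolutely continuous law. Let $V_1$ be $C^2$ on an open set that almost surely contains $\sigma$, and let $p_t$ be the density of $\sigma_t$ with respect to $Z^{-1}e^{V_1}dx$. Then for each $t\in(0,1)$, almost surely,
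\[
p_t(\sigma_t)\le p_0(\sigma_0)^{1-t}p_1(\sigma_1)^t
\exp\bigg[-\int_0^1(s\wedge t-st)\Ric_{V_1}(\dot\sigma_s,\dot\sigma_s)\,ds\bigg].\tag{2.4}
\]
\end{lemma}

To read (2.4) from these references, let $Y(t)$ be the differential of the map $\sigma_0\mapsto\sigma_t$. It is an invertible matrix of Jacobi fields with $Y(0)=I$ and $Y'(0)$ symmetric. Put $y(t)=\log\det Y(t)+V_1(\sigma_t)$. The Jacobian identity reads $\log p_t(\sigma_t)=\log p_0(\sigma_0)+y(0)-y(t)$, and the Riccati equation gives $y''\le-\Ric_{V_1}(\dot\sigma,\dot\sigma)$. Integration against the Green function $s\wedge t-st$ yields (2.4).

We shall combine it with a simple observation. Let $p_t$ be the density with respect to $\mu$, and suppose that $p_t(\sigma_t)\le b$ almost surely on an event $S$. Then, for $v\ge0$,
\[
\E[1_Sv(\sigma_t)]\le\mu(v\,p_t1_{\{p_t\le b\}})\le b\,\mu(v).\tag{2.5}
\]

The next lemma produces test functions that live in an annulus of fixed width and whose norm is comparable to the measure of their support. It uses the standard localization and truncation arguments in averaged form.

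\begin{lemma}
Let $\less<\lambda<\infty$. There are $\ell,\delta>0$ such that, for arbitrarily large $R$, some Lipschitz function $g\not\equiv0$ with $0\le g\le1$ satisfies
\[
A:=\{g>0\}\subset\{R<\rho<R+\ell\},\qquad\|\nabla g\|^2\le\lambda\|g\|^2,\qquad\|g\|^2\ge\delta\mu(A).\tag{2.6}
\]
\end{lemma}

\begin{proof}
Choose $\lambda_0<\lambda$ and $\ell$ with $\less+\pi^2/\ell^2<\lambda_0$. For any $r$ there is a compactly supported Lipschitz function $f\ge0$, vanishing on $B_r$, with $\|\nabla f\|^2<(\lambda_0-\pi^2/\ell^2)\|f\|^2$. Put $\chi(t)=1_{[0,\ell]}(t)\sin(\pi t/\ell)$ and $f_R=f\chi(\rho-R)$. Since $\int\chi\chi'=0$,
\[
\int_\R\|\nabla f_R\|^2dR=\frac\ell2\Big(\|\nabla f\|^2+\frac{\pi^2}{\ell^2}\|f\|^2\Big)<\lambda_0\int_\R\|f_R\|^2dR.
\]
So some $v=f_R$ satisfies $\|\nabla v\|^2<\lambda_0\|v\|^2$. Necessarily $R>r-\ell$.

Fix $n>1$ with $\lambda_0\log n+\frac12<\lambda(\log n-2)$, and put $v_t=\min\{(v-t)^+,(n-1)t\}$ for $t>0$. Fubini's theorem gives
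\[
\int_0^\infty\|\nabla v_t\|^2\frac{dt}t=\|\nabla v\|^2\log n,\qquad
\int_0^\infty t^2\mu(v>t)\frac{dt}t=\frac12\|v\|^2,
\]
\[
\int_0^\infty\|v_t\|^2\frac{dt}t\ge\mu\Big(\int_{v/n}^v(v-t)^2\frac{dt}t\Big)\ge(\log n-2)\|v\|^2.
\]
Hence $\|\nabla v_t\|^2+t^2\mu(v>t)<\lambda\|v_t\|^2$ for some $t$. Take $g=v_t/((n-1)t)$ and $\delta=1/(\lambda n^2)$.
\end{proof}

Such a function cannot have a support of very small measure. For constant $k$, related estimates underlie \cite{BK,Mi}. Here we transport $A$ almost radially to a sphere of radius $a+1$, and this produces the free parameter $a$.

\begin{lemma}
Let $a\ge0$, $\ell,\delta,h>0$ and $0<\lambda<h^2/4$. There is $c>0$ such that, for all large $R$, every Lipschitz $g\not\equiv0$ with $0\le g\le1$ and $(2.6)$ satisfies
\[
\mu(A)\ge c\exp[-hR-\Phi_a(R+\ell+2)].\tag{2.7}
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ with $4\varepsilon/\delta+2\sqrt\lambda/h<1$, and put
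\[
c_0=\inf_{\rho(y)=a+1}\mu(B(y,\varepsilon))>0.
\]
Let $R>2a+\ell+4$. For $x\in A\setminus\cut(o)$, let $x^*$ be the point with $\rho(x^*)=a+1$ on the minimal geodesic from $o$ to $x$. Define
\[
\nu_0=\mu(\,\cdot\mid A),\qquad\nu_1=\int\mu\big(\,\cdot\mid B(x^*,\varepsilon)\big)\,\nu_0(dx).
\]
Apply Lemma 2.2 with $V_1=V$. We have $p_0=1_A/\mu(A)$ and $p_1\le1/c_0$.

a) \emph{Most of the geodesics are almost radial.} Put $D=\dist(\sigma_0,\sigma_1)$ and $D_0=\rho(\sigma_0)-a-1-\varepsilon$. Since $\rho(\sigma_1)\le a+1+\varepsilon$, we have $D\ge D_0$. The coupling used to define $\nu_1$ moves $x$ by at most $\rho(x)-a-1+\varepsilon$. By optimality,
\[
\E[D^2-D_0^2]\le\E[(D_0+2\varepsilon)^2-D_0^2]\le4\varepsilon(R+\ell).
\]
Outside the event $S=\{D\le D_0+1\}$ we have $D^2-D_0^2\ge2D_0\ge R+\ell$. Hence $\mathbb P(S^c)\le4\varepsilon$.

b) \emph{The density along these geodesics.} On $S$ we have $D\le R+\ell-a$. If $z$ is the point of $\sigma$ at distance $w$ from $\sigma_1$, then
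\[
w+a\le\rho(\sigma_0)-(D-w)\le\rho(z)\le w+\rho(\sigma_1)\le w+a+2.
\]
Thus $k(\rho(z))\le k(w+a')$, where $a'=a$ if $k$ is nonincreasing and $a'=a+2$ otherwise. Since $s\wedge t-st\le t(1-s)$, the exponent in (2.4) is at most
\[
t\int_0^Dw\,k(w+a')\,dw=t\,\Phi_{a'}(D+a')\le t\,\Phi_a(R+\ell+2).
\]
Suppose that $\mu(A)\le c_0\exp[-h(R+\ell)-\Phi_a(R+\ell+2)]$. Then (2.4) gives
\[
p_t(\sigma_t)\le\mu(A)^{-1}e^{-th(R+\ell)}\qquad\text{almost surely on }S.
\]

c) \emph{Conclusion.} Since $g(\sigma_1)=0$, we have $g^2(\sigma_0)\le D\int_0^1|\nabla g^2|(\sigma_t)\,dt$. We use this on $S$, and $g\le1$ on $S^c$. By (2.5) and (2.6),
\begin{align*}
\|g\|^2=\mu(A)\,\E\,g^2(\sigma_0)
&\le4\varepsilon\mu(A)+(R+\ell)\int_0^1e^{-th(R+\ell)}dt\ \mu(|\nabla g^2|)\\
&\le\Big(\frac{4\varepsilon}\delta+\frac{2\sqrt\lambda}h\Big)\|g\|^2.
\end{align*}
This contradicts the choice of $\varepsilon$. So (2.7) holds with $c=c_0e^{-h\ell}$.
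\end{proof}

\begin{proof}[Proof of Theorem 1.1]
The assertion about regular $k$ follows from (2.3). For the main assertion, suppose that $\less<\lambda<\min\{\Lambda,h^2/4\}$, and fix $\varepsilon>0$ with $e^{2\varepsilon}\lambda<\Lambda$. Take $\ell,\delta,R,g,A$ from Lemma 2.3, with $R\ge1$ so large that $\Lambda(R)\ge e^{2\varepsilon}\lambda$. We shall bound $\mu(A)$ from above and contradict Lemma 2.4.

For each direction $\xi$ with $\tau(\xi)>R$, define
\[
b(\xi)=\tau(\xi)\wedge(R+\ell),\qquad w(r,\xi)=\int_R^rW(s,\xi)\,ds,
\]
\[
t(\xi)=\sup\{r\in[R,b(\xi)):\ w(r,\xi)\le\varepsilon\}.
\]
The weight $me^{-w}$ has logarithmic derivative $L\rho-W\le\gamma$, and $g(R,\xi)=0$. Lemma 2.1, applied to this weight, gives
\[
\int_R^{t(\xi)}(\partial_rg)^2m\,dr\ge e^{-\varepsilon}\Lambda(R)\int_R^{t(\xi)}g^2m\,dr\ge e^\varepsilon\lambda\int_R^{t(\xi)}g^2m\,dr.
\]
Let $Q=\{(r,\xi):t(\xi)<r<b(\xi)\}$. Integrating in $\xi$ and using $g\le1$, we obtain $\lambda\|g\|^2\ge e^\varepsilon\lambda(\|g\|^2-\mu(Q))$. Therefore
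\[
\mu(Q)\ge(1-e^{-\varepsilon})\,\delta\,\mu(A).
\]

If $t(\xi)<b(\xi)$, then $w(t(\xi),\xi)=\varepsilon$. By (2.1),
\[
m(r,\xi)\le e^{\ell(c_1+G(R+\ell))}m(s,\xi),\qquad R\le s\le r<b(\xi).
\]
Multiply by $W(s,\xi)$, and integrate over $s\in(R,t(\xi))$, over $r\in(t(\xi),b(\xi))$ and over $\xi$. This gives
\[
\varepsilon\mu(Q)\le\ell\,e^{\ell(c_1+G(R+\ell))}\mu(W1_{\{\rho\ge R\}}).
\]

Now choose $a$ so that (1.6) holds with $\ell+2$ in place of $\ell$. The weight in (1.6) is increasing, so
\[
\mu(W1_{\{\rho\ge R\}})=o\big(\exp[-hR-\Phi_a(R+\ell+2)]\big),\qquad R\to\infty.
\]
Combining these estimates and applying (2.2) with $b=\ell$, we get
\[
\mu(A)=o\big(\exp[-hR-\Phi_{a+\ell}(R+\ell+2)]\big)
\]
along a sequence $R\to\infty$. This contradicts Lemma 2.4 with $a+\ell$ in place of $a$.
\end{proof}

\begin{proof}[Proof of $(1.7)$ and Corollary 1.2]
Let $0<\theta<\sqrt{\lambda^c(r)}$ and $f_n=(e^{\theta(\rho\wedge n)}-e^{\theta r})^+$. Since $f_n$ is bounded and $\mu$ is finite, a cutoff argument gives
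\[
\sqrt{\lambda^c(r)}\,\|f_n\|\le\|\nabla f_n\|\le\theta(\|f_n\|+e^{\theta r}).
\]
So $\|f_n\|$ is bounded in $n$, and $\mu(e^{2\theta\rho})<\infty$. This proves (1.7).

(1) Take $\gamma\equiv-h$, so that $\Lambda\ge h^2/4$. By (2.1), $W\le ce^{G(\rho)}$ on $\{\rho\ge1\}$. By (2.2), $We^{\Phi_{a+1}(\rho)}\le c'e^{\Phi_a(\rho)}$ there. Thus (1.6) holds with $\ell=0$ and $a+1$ in place of $a$.

(2) For $c'>c$ we can choose a nonincreasing $k$ with $k(r)=c'/r$ for large $r$. Then $\Phi_0(r)=c'r+O(1)$, and (1) applies whenever $0<h<\varepsilon_0-c'$.

(3) Take $k\equiv K$, so that $\Phi_a(r)\le K(r-a)^2/2$. For any $h>0$, (1) applies as soon as $Ka\ge b+h$. Hence $\less=\infty$.
\end{proof}

Theorems 1.4 and 1.5 are both reduced to the next lemma.

\begin{lemma}
Suppose that $r>0$ and $\varepsilon,b\ge0$ are such that
\[
\mu(u1_U)\le\varepsilon\mu(u)+b\,\mu(|\nabla u|)\tag{2.8}
\]
for all compactly supported Lipschitz $u\ge0$ vanishing on $B_r$. Then
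\[
\sqrt{\Lambda(r)}\le\sqrt{\lambda^c(r)}+\big(1+\sqrt{\Lambda(r)}\big)\Big(\varepsilon+2b\sqrt{\lambda^c(r)}\Big)^{1/2}.\tag{2.9}
\]
In particular, $\lambda_1>0$ if $\Lambda>0$ and for every $\varepsilon>0$ there are $r,b$ for which $(2.8)$ holds.
\end{lemma}

\begin{proof}
Let $f$ be admissible in (1.1), and put $\chi=\min\{1,\dist(\cdot,E)\}$. The function $\chi f$ vanishes on $E$, so Lemma 2.1 applies to it on every geodesic from $o$ up to the cut point. Moreover, $\chi=1$ outside $U$, and $|\nabla\chi|\le1_U$ almost everywhere. Hence
\[
\sqrt{\Lambda(r)}\,(1-\|f1_U\|)\le\sqrt{\Lambda(r)}\,\|\chi f\|\le\|\nabla(\chi f)\|\le\|\nabla f\|+\|f1_U\|.
\]
By (2.8) with $u=f^2$, we have $\|f1_U\|^2\le\varepsilon+2b\|\nabla f\|$. Taking the infimum over $f$ proves (2.9).

For the last assertion, fix $r_0$ with $\Lambda(r_0)>0$, and choose $\varepsilon$ with $\sqrt\varepsilon<\sqrt{\Lambda(r_0)}/(1+\sqrt{\Lambda(r_0)})$. We may take $r\ge r_0$ in (2.8). Then (2.9) excludes $\lambda^c(r)=0$.
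\end{proof}

To verify (2.8) we use a local inequality. Its proof is Rajala's argument for the local Poincar\'e inequality \cite{R}, and it needs no doubling property of $\mu$.

\begin{lemma}
Suppose that $|V-V_1|\le K$ and $\Ric_{V_1}\ge-K$ on $B(x,2\ell)$. Let $A,T\subset B(x,\ell)$ be Borel sets with $0<\mu(A)\le\mu(T)$. Then, for Lipschitz $u\ge0$,
\[
\mu(u1_A)\le\frac{\mu(A)}{\mu(T)}\mu(u1_T)+2\ell e^{2K+K\ell^2/2}\mu\big(|\nabla u|1_{B(x,2\ell)}\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma 2.2 to $\mu(\cdot\mid A)$ and $\mu(\cdot\mid T)$. The geodesics have length less than $2\ell$ and stay in $B(x,2\ell)$. With respect to $Z^{-1}e^{V_1}dx$, both end densities are at most $e^K/\mu(A)$. The exponent in (2.4) is at most $K(2\ell)^2/8$. So the density of $\sigma_t$ with respect to $\mu$ is at most $e^{2K+K\ell^2/2}/\mu(A)$. It remains to take expectations in
\[
u(\sigma_0)\le u(\sigma_1)+2\ell\int_0^1|\nabla u|(\sigma_t)\,dt.\qedhere
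\]
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
(1) Let $0<\theta<\sqrt{\lambda^c(r)}$, $\ell\ge2$ and $\rho(x)>r+\ell$. The function $f=(e^{-\theta\dist(x,\cdot)}-e^{-\theta\ell})^+$ vanishes on $B_r$, and $|\nabla f|\le\theta f+\theta e^{-\theta\ell}1_{B(x,\ell)}$ almost everywhere. Thus
\[
\big(\sqrt{\lambda^c(r)}-\theta\big)\|f\|\le\theta e^{-\theta\ell}\mu(B(x,\ell))^{1/2}.
\]
Since $f\ge e^{-\theta}-e^{-2\theta}$ on $B(x,1)$, we get $\mu(B(x,\ell))\ge ce^{2\theta\ell}\mu(B(x,1))$, with $c>0$ independent of $x$ and $\ell$. Hence $\beta(U)\ge2\theta$.

(2) Let $\varepsilon>0$. Since $\beta(U)>\eta(U)$, all the numbers $N_U(\ell)$ are finite, and there are $\ell\ge1$ and $q,r>0$ such that $qN_U(\ell)\le\varepsilon$ and
\[
\mu(B(x,1))\le q\,\mu(B(x,\ell)),\qquad x\in U\setminus B_r.
\]
Let $\{x_i\}$ be a maximal $1$-separated subset of $U\setminus B_r$. The balls $B(x_i,1)$ cover $U\setminus B_r$, and each point of $M$ lies in at most $N_U(t)$ of the balls $B(x_i,t)$. Apply Lemma 2.6 with $A=B(x_i,1)$ and $T=B(x_i,\ell)$, and sum over $i$. This gives (2.8) with $b=2\ell e^{2K+K\ell^2/2}N_U(2\ell)$, and Lemma 2.5 gives $\lambda_1>0$. The equivalence follows from this and (1).
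\end{proof}

The last lemma converts values of $V$ into volumes.

\begin{lemma}
Let $\ell\ge2$, $\kappa>0$ and $K\ge0$. Suppose that $\Ric\ge-(d-1)\kappa^2$ and $\Hess V\le K$ on $B(y,\ell)$. If $D\in\R$ and $V\le V(y)+D$ on a Borel set $A\subset B(y,\ell)$, then
\[
\mu(A)\le\ell^{2d}\exp\big[K/2+(d-1)\kappa\ell+(1-\ell^{-2})D\big]\,\mu(B(y,1)).\tag{2.10}
\]
\end{lemma}

\begin{proof}
Write $dx=J(r,\xi)\,dr\,d\xi$ in polar coordinates at $y$, and put $t=\ell^{-2}$. For $(r,\xi)\in A$, the Hessian bound gives
\[
V(tr,\xi)\ge(1-t)V(y)+tV(r,\xi)-Kt\ell^2/2\ge V(r,\xi)-(1-t)D-K/2.
\]
Bishop's comparison theorem gives
\[
\frac{J(r,\xi)}{J(tr,\xi)}\le\Big(\frac{\sinh\kappa r}{\sinh\kappa tr}\Big)^{d-1}\le t^{1-d}e^{(d-1)\kappa\ell}.
\]
Now integrate $e^VJ$ over $A$ and substitute $r'=tr<1$.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
For every $\kappa'>\kappa$, Lemma 2.7 applies with $\kappa'$ on all balls outside a fixed compact set. Take $y=x$, $A=B(x,\ell)$ and $D=\sup_AV-V(x)$ in (2.10). This gives $\beta(U)\le s(U)+(d-1)\kappa'$, and the upper bound on $\less$ follows from Theorem 1.4(1).

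Now let $s(U)>(d-1)\kappa$. Choose $\kappa'>\kappa$ and $\theta$ with $(d-1)\kappa'<\theta<s(U)$. For arbitrarily large $\ell$ there is $r$ such that every $x\in U\setminus B_r$ has a point $x'\in B(x,\ell)$ with $V(x')\ge V(x)+\theta\ell$. Let $\{z_j\}$ be a maximal $1$-separated subset of $M$, and let $y_j$ maximize $V$ on the closure of $B(z_j,1)$. Each $x'$ lies in some $B(z_j,1)$, so the sets
\[
A_j=\{x\in B(y_j,\ell+2)\setminus B_r:\ V(x)\le V(y_j)-\theta\ell\}
\]
cover $U\setminus B_r$. After increasing $r$, we have $\Ric\ge-(d-1)\kappa'^2$ on $B(y_j,\ell+2)$ whenever $A_j\ne\emptyset$. By (2.10),
\[
\mu(A_j)\le q_\ell\,\mu(B(y_j,1)),\qquad q_\ell=c\,\ell^{2d}e^{-(\theta-(d-1)\kappa')\ell},
\]
where $c$ is independent of $j$ and $\ell$. Note that $q_\ell\to0$.

Both $\Ric$ and $\Ric_V$ are bounded below on $M$. In particular, $N_M(t)<\infty$ for all $t$, by the Bishop--Gromov theorem. For large $\ell$, apply Lemma 2.6 in $B(y_j,\ell+2)$ with $V_1=V$, $A=A_j$ and $T=B(y_j,1)$, discarding the null sets $A_j$. The balls $B(y_j,1)$ overlap at most $N_M(2)$ times, and the balls $B(y_j,2\ell+4)$ at most $N_M(2\ell+5)$ times. Summing over $j$ gives (2.8) with $\varepsilon=q_\ell N_M(2)$ and a finite $b$. Lemma 2.5 completes the proof.
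\end{proof}

\begin{proof}[Proof of Corollary 1.6]
Let $(d-1)\kappa<\theta<\liminf|\nabla V|$ and fix $\ell$. If $\rho(x)$ is large, the integral curve of $\nabla V/|\nabla V|$ from $x$ exists up to time $\ell$, and $V$ increases along it at rate at least $\theta$. Hence $s(M)\ge\theta$. Apply Theorem 1.5 with $U=M$ and $\gamma\equiv-1$.
\end{proof}

\section{Sharpness on $\R^d$ and examples}

The construction below alternates steep descents of $V$ with long stretches of small slope. For constant $k$ and subcritical Gaussian weights, counterexamples were given in \cite{W01,CW}.

\begin{proof}[Proof of Theorem 1.3]
Replacing $\psi$ by $\psi^+$, we may assume $\psi\ge0$. We take $V(r)=-\int_0^rb$ with $r=|x|$, where $b\in C^1[0,\infty)$ satisfies $b\ge0$, $b=0$ on $[0,1]$ and $b'\ge-k$. The eigenvalues of $\Hess V$ are $-b'$ and $-b/r$, so $\Ric_V\ge-k(\rho)$.

Set $a_1=1$. Suppose that $b$ has been defined on $[0,a_n]$ and is constant near $a_n$. By (2.3) there is $a'$ with $\Phi_{a'}(r+n+1)\le\Phi_{a_n+1}(r)+c_n$ for all $r\ge0$. Put $h_n=h+1/n$. By (1.8),
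\[
\psi(r)\le\Phi_{a'}(r)+\Big(h_n-\frac1{2n}\Big)r+c_n,\qquad r\ge0.\tag{3.1}
\]
Here and below, $c_n$ denotes constants independent of the number $R>a_n+3$ to be chosen.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,a_n]$, $\chi>0$ on $(a_n,\infty)$ and $\chi=1$ on $[a_n+1,\infty)$. Put $\zeta(s)=\min\{1,(R-s)^+\}$ and define
\[
b(r)=(1-\chi(r))\,b(a_n)+\chi(r)\Big(h_n+\int_r^\infty k(s)\zeta(s)\,ds\Big),\qquad a_n\le r\le R+n.
\]
Since $\int_0^\infty k=\infty$, the last bracket exceeds $b(a_n)$ on $[a_n,a_n+1]$ when $R$ is large. Then $b'\ge-k$. Also, $b=h_n$ on $[R,R+n]$. For $a_n+1\le r\le R+n$, Fubini's theorem gives
\[
-V(r)\ge h_n(r-a_n-1)+\Phi_{a_n+1}\big(r\wedge(R-1)\big)\ge h_nr+\Phi_{a'}(r)-c_n,
\]
where we used $r\wedge(R-1)\ge r-n-1$. With (3.1), this shows that $V+\psi\le c_n-r/(2n)$ on $[a_n,R+n]$.

For each fixed $r>a_n$ we have $V(r)\to-\infty$ as $R\to\infty$. By dominated convergence, all sufficiently large $R$ satisfy
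\[
\int_{a_n}^{R+n}e^{V(r)+\psi(r)}r^{d-1}dr\le2^{-n}.
\]
Fix such an $R=R_n$, and put $a_{n+1}=R_n+n$. This completes the induction, and gives $Z<\infty$ and $\mu(e^{\psi(\rho)})<\infty$. Since $L\rho\le(d-1)/\rho$, the last assertion of the theorem also follows.

Finally, let $m(r)=r^{d-1}e^{V(r)}$. Put $f_n=m^{-1/2}\sin(\pi(r-R_n)/n)$ for $R_n\le r\le R_n+n$, and $f_n=0$ elsewhere. On this interval $(\log m)'=-h_n+(d-1)/r$, so
\[
\frac{\|\nabla f_n\|}{\|f_n\|}\le\frac\pi n+\frac12\Big(h_n+\frac{d-1}{R_n}\Big).\tag{3.2}
\]
The right side tends to $h/2$, and $R_n\to\infty$. Hence $\less\le h^2/4$.
\end{proof}

\begin{remark}
The logarithmic Sobolev inequality can fail at the critical exponent. Take $k\equiv K>0$ and $\psi(r)=Kr^2/2$. Then (3.1) holds with $h_n=Ka'+1$. Run the same construction with these $h_n$, choosing $R_n\ge nh_n$. We obtain $\Ric_V\ge-K$ and $\mu(e^{K\rho^2/2})<\infty$. Normalize $\|f_n\|=1$. By (3.2), $\|\nabla f_n\|^2=O(h_n^2)$, whereas Jensen's inequality gives
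\[
\mu(f_n^2\log f_n^2)\ge-\log\mu(\rho\ge R_n)\ge Kn^2h_n^2/2-O(1).
\]
So no logarithmic Sobolev inequality holds, although the spectrum is discrete by Corollary 1.2(3).
\end{remark}

In the first two examples, every $\gamma$ allowed in (1.3) is positive for large $r$. This forces $\Lambda=0$, because $\Lambda>0$ implies $\int^\infty e^C<\infty$. Thus (1.3) gives no information in either case.

\begin{example}
Let $V=0$, and give $\R^2$ a smooth metric $dr^2+J^2d\theta^2$ with $J=r$ near the origin and $J=e^{-r+u}$ for $r\ge2$, where
\[
u(r,\theta)=\sum_{n\ge3}n\,\zeta\Big(\frac{r-n^2}n\Big)\xi_n(\theta).
\]
Here $\zeta$ is smooth, supported in $[-1,4]$, and $\zeta'=2$ on $[0,3]$. The functions $\xi_n\ge0$ are smooth, have maximum $1$, and are supported on disjoint arcs. We have $\rho=r$, and the curvature $-J_{rr}/J$ is bounded. Moreover, $\Delta\rho=-1+u_r$ takes the value $1$ on every large circle.

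Choose the arcs so short that the integral of $e^{\rho^3}$ over the support of $u$ is finite. Then the area is finite and $\varepsilon_0=1$. With $\gamma\equiv-1$ and constant $k$, (1.6) holds for every $h$. Theorem 1.1 and (1.7) give the exact value $\less=1/4$.
\end{example}

\begin{example}
On the Euclidean plane, let $V=-r\big(2+\sin(\theta-4\log r)\big)$ for $r\ge1$. On the spiral $\theta=4\log r$ we have $\partial_rV=2$. The vector field $X=\partial_r+4r^{-1}\partial_\theta$ has length $\sqrt{17}$ and satisfies $XV\le-1$. Hence $|\nabla V|\ge17^{-1/2}$ for $r\ge1$. Since $\Hess V$ is bounded, Corollary 1.6 gives $\lambda_1>0$.
\end{example}

The last two examples show that the thresholds and assumptions in Theorems 1.4 and 1.5 are needed.

\begin{example}
Let $M$ be the hyperbolic space of curvature $-\kappa^2<0$ and dimension $d\ge2$. Let $V=-(d-1)\kappa\rho-2\log\rho$ for $\rho\ge1$. Then $Z<\infty$ and $\Hess V$ is bounded. Since $\varepsilon_0=0$, (1.7) gives $\lambda_1=0$. On the other hand,
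\[
\lim_{\rho\to\infty}|\nabla V|=s(M)=\eta(M)=(d-1)\kappa.
\]
Comparing $B(x,1)$ with the unit ball that is $\ell-1$ closer to $o$ shows that $\beta(M)\ge(d-1)\kappa$, and equality follows from Theorem 1.4. So the strict inequalities in Theorem 1.4, Theorem 1.5 and Corollary 1.6 cannot be relaxed. As $\kappa$ is arbitrary, the condition $\eta(U)=0$ cannot be replaced by a smallness condition.
\end{example}

\begin{example}
On $\R^d$, let $0\le\varphi\le1$ be smooth, supported in $\{1/8\le|x|\le1/2\}$, and equal to $1$ on $\{1/4\le|x|\le3/8\}$. For points with $|x_{n+1}|\ge|x_n|+10$, put
\[
V=V_0-\sum_{n\ge1}n\,\varphi(\cdot-x_n),\qquad V_0(x)=-\sqrt{1+|x|^2}.
\]
Given any $k(r)\to\infty$, we can place the $x_n$ so that $|\Hess V|\le k(\rho)$ outside a compact set. We have $V\le V_0$, with equality on at least half of every unit ball. It follows that $\beta(\R^d)\ge1$ and $s(\R^d)\ge1$, while $\eta(\R^d)=0$.

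However, a cutoff function equal to $1$ on $B(x_n,1/4)$ and to $0$ outside $B(x_n,3/8)$ has Rayleigh quotient $O(e^{-n})$. Hence $\lambda_1=0$. So the uniform bounds in (H) and in Theorem 1.5 cannot be replaced by any bound that tends to infinity with $\rho$.
\end{example}

\end{document}
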